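# A short proof of the Arakawa–Suzuki–Tsuchiya theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arakawa, Suzuki and Tsuchiya proved that the degenerate double affine Hecke algebra acts on coinvariants of $\widehat{\mathfrak{sl}}_m$-modules. We give an elementary proof for their operators, at every level. In a basis indexed by the integers, the operators have step-function coefficients. They commute by a symmetry argument and one calculation with two tensor factors. They descend to coinvariants because rounding the indices to blocks of length $m$ makes them $\mathfrak{sl}_m$-invariant, while the rounding error vanishes in the coinvariants.

## 1. The theorem

Fix $m\ge2$, $N\ge1$ and $\ell\in\mathbb C$, and put $\kappa=\ell+m$. Congruences are modulo $m$, and $\mathbf 1$ denotes an indicator. Put $h(x)=1,\frac12,0$ for $x>0$, $x=0$, $x<0$ respectively.

**The spaces.** Let $\mathfrak g=\mathfrak{sl}_m[t^{\pm1}]\oplus\mathbb CK$, with $K$ central and
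$$[Xt^n,Yt^{n'}]=[X,Y]t^{n+n'}+n\,\delta_{n,-n'}\operatorname{tr}(XY)K.$$
This is the algebra $\mathfrak g'$ of [AST]. We use the standard sign of the cocycle, which their operators require; the residue in their §3.1 is printed with the opposite sign.

Let $A$ and $B$ be $\mathfrak g$-modules on which $K$ acts by $\ell$ and $-\ell$. Assume that each vector of $A$ is killed by $\mathfrak{sl}_mt^n$ for $n\gg0$, and each vector of $B$ by $\mathfrak{sl}_mt^{-n}$ for $n\gg0$. This holds in the categories $\mathcal O(\ell)$ and $\mathcal O^\dagger(\ell)$ of [AST].

Let $u_1,\dots,u_m$ be the standard basis of $\mathbb C^m$. On $V=\mathbb C^m[z^{\pm1}]$, let $\mathfrak g$ act with $t=z$ and $K=0$. Set
$$M=A\otimes V^{\otimes N}\otimes B,$$
with factors numbered $0,\dots,N+1$ and diagonal $\mathfrak g$-action $\theta$. Define $M^{\rm hol}\supset M$ by replacing $\mathbb C[z_1^{\pm1},\dots,z_N^{\pm1}]$ with the holomorphic functions on $\{z\in(\mathbb C^*)^N: z_i\ne z_j\text{ for }i\ne j\}$.

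**The algebra.** The group $W=\mathbb Z^N\rtimes S_N$ acts on both spaces and commutes with $\theta(\mathfrak g)$. The lattice acts by monomials in the $z_i$. The transposition $s_{ij}$ exchanges both the variables $z_i,z_j$ and the corresponding copies of $\mathbb C^m$. We write $P_{ij}$ for the exchange of the copies of $\mathbb C^m$ alone.

The elements $s_i=s_{i,i+1}$ and $\pi=z_1s_1\cdots s_{N-1}$ generate $W$. The degenerate double affine Hecke algebra $\mathcal H$ is generated by $\mathbb CW$, a central element $c$, and $y_1,\dots,y_N$, subject to
$$s_iy_is_i=y_{i+1}-s_i,\qquad s_iy_js_i=y_j\quad(j\ne i,i+1),\tag{H1}$$
$$\pi y_i\pi^{-1}=y_{i+1}\quad(i<N),\qquad \pi y_N\pi^{-1}=y_1-c,\tag{H2}$$
$$[y_i,y_j]=0.\tag{H3}$$
The relations for $s_0=\pi s_{N-1}\pi^{-1}$ listed in [AST] follow by conjugation.

**The operators.** Let $e_{ab}$ be the matrix units, and put $\bar e_{ab}=e_{ab}-\frac1m\delta_{ab}\,\mathrm{id}$. Let $d$ act on $V$ as $z\,\partial/\partial z$. Set
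$$r=\sum_{a,b}h(b-a)\,\bar e_{ab}\otimes\bar e_{ba}+\sum_{n\ge1}\sum_{a,b}\bar e_{ab}t^n\otimes\bar e_{ba}t^{-n}+\tfrac12(K\otimes d+d\otimes K),$$
$$\rho=\sum_a\bigl(\tfrac{m+1}2-a\bigr)e_{aa}+md.$$
The operators $r_{0i}$ and $r_{i,N+1}$ are finite sums on each vector. Since $K=0$ on $V$, no action of $d$ on $A$ or $B$ is needed. For $1\le i<j\le N$, summing the geometric series gives the definition
$$r_{ij}=Q_{ij}+g_{ij}P_{ij}-\tfrac1m\bigl(g_{ij}+\tfrac12\bigr),$$
where
$$g_{ij}=\frac{z_i}{z_j-z_i},\qquad Q(u_a\otimes u_b)=h(a-b)\,u_b\otimes u_a.$$
The Knizhnik–Zamolodchikov (KZ) and Cherednik–Dunkl operators of [AST] are
$$\nabla_i=\sum_{0\le j<i}r_{ji}-\sum_{i<j\le N+1}r_{ij}+\rho_i,$$
$$D_i=\nabla_i+\sum_{j<i}g_{ji}(1-s_{ij})-\sum_{j>i}g_{ij}(1-s_{ij})-\frac{N+1-2i}2-\frac{m-1}{2m}\sum_{j\ne i}\frac{z_i+z_j}{z_i-z_j}.\tag{1}$$
In (1), $j$ ranges over $1,\dots,N$, and the last sum is their $\partial_i\log G$.

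**Theorem** ([AST, Theorem 4.2.2]).

1. *The action of $W$, together with $c\mapsto\kappa$ and $y_i\mapsto D_i$, defines an action of $\mathcal H$ on $M^{\rm hol}$.*
2. *This action preserves $M$ and $\mathfrak gM$. Hence $\mathcal H$ acts on $\mathcal F(A,B)=M/\mathfrak gM$.*

### Earlier proofs and what is new

The proof in [AST] builds on Cherednik's work [C]. It uses:

- the classical Yang–Baxter equation for the affine $r$-matrix, continued analytically;
- flatness and equivariance of the KZ connection;
- Cherednik's theorem on Dunkl operators, whose proof must be repeated with $\nabla_i$ in place of the derivatives;
- two identities for the cobracket of the affine Lie bialgebra, which give a formula for $[\nabla_i,\theta(X)]$.

These inputs, and the cancellation of poles in (1), are mostly quoted or left as direct calculations. Suzuki [S, Theorem 4.1] states a rational analogue, referring to a parallel argument. Khoroshkin and Nazarov [KN1, Proposition 2.3 and §3] supply the omitted details for the version with one module. They treat $\widehat{\mathfrak{gl}}_m$ first and then modify the operators for $\widehat{\mathfrak{sl}}_m$.

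What is new here is the proof. It treats both modules at once and uses none of the four inputs above.

- The terms of $[D_i,D_j]$ involving three copies of $V$ are never expanded. They vanish by symmetry (§3, Step 2).
- The commutators $[D_i,\theta(X)]$ are never computed. Descent to coinvariants follows from a rounding identity and the invariance of a finite Casimir tensor (§4).

The only outside facts used are that the Chevalley generators generate $\mathfrak g$, and polynomial interpolation.

The integer-indexed basis is standard in the theory of Fock spaces; see [U, §2.1.2]. Step 2 adapts the usual proof that Dunkl operators commute, which tests their commutator on a generating vector [EM, §2.5]. The choice of blocks in §4 reflects the rotation of the affine Dynkin diagram, a symmetry used for a different purpose in [KN2].

## 2. The operators in a basis indexed by $\mathbb Z$

A pair $1\le i<j\le N$ contributes to $D_j$ the operator
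$$R_{ij}=r_{ij}+g_{ij}(1-s_{ij})+\tfrac12-\tfrac{m-1}m\bigl(g_{ij}+\tfrac12\bigr)=Q_{ij}+g_{ij}(P_{ij}-s_{ij}),\tag{2}$$
and it contributes $-R_{ij}$ to $D_i$. Thus
$$D_i=\Lambda_i+J_i,\qquad \Lambda_i=r_{0i}-r_{i,N+1}+\rho_i,\qquad J_i=\sum_{j<i}R_{ji}-\sum_{j>i}R_{ij}.$$

For integers $p=a-m\alpha$ and $q=b-m\beta$, with $1\le a,b\le m$, put
$$v_p=z^\alpha u_a\in V,\qquad E_{pq}=\bar e_{ab}t^{\alpha-\beta}+\alpha\,\delta_{pq}K\in\mathfrak g.$$
Then $zv_p=v_{p-m}$ and $E_{p-m,q-m}=E_{pq}+\delta_{pq}K$. If $p\not\equiv q$, then $E_{pq}$ sends $v_{q+nm}$ to $v_{p+nm}$ for all $n$ and kills the other basis vectors. The $E_{p,p\pm1}$ are the Chevalley generators.

If $p\not\equiv k$ or $p+q\ne k+l$, then
$$[E_{pk},E_{ql}]=\mathbf 1_{k\equiv q}\,E_{p+q-k,\,l}-\mathbf 1_{l\equiv p}\,E_{q,\,k+l-p}.\tag{3}$$
Modulo $K$, this is the commutation rule for matrix units. Under the stated condition, $K$ can occur only when $p+q=k+l$ and $l\equiv p\not\equiv k$. There (3) reads $[E_{lq},E_{ql}]=E_{ll}-E_{qq}$, which holds by the choice of the central term in $E_{pp}$.

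**Lemma.** *For $x\in A\otimes B$,*
$$\Lambda(x\otimes v_p)=\sum_kL_{pk}x\otimes v_k,\qquad L_{pk}=h(k-p)E^A_{pk}-h(p-k)E^B_{pk}+\delta_{pk}\bigl(\tfrac{m+1}2-p\bigr),\tag{4}$$
$$R_{12}(v_p\otimes v_q)=\sum_{n\in\mathbb Z}\bigl(h(p-q-nm)-\mathbf 1_{n<0}\bigr)\,v_{q+nm}\otimes v_{p-nm}.\tag{5}$$
*Both sums are finite. In particular, the $D_i$ preserve $M$.*

*Proof.* The coefficient of $\bar e_{ab}t^n\otimes\bar e_{ba}t^{-n}$ in $r$ is $h(b-a+nm)$ for every $n\in\mathbb Z$. Since $\sum_a\bar e_{aa}=0$, we may drop the bar in the factor acting on $V$. For $p\equiv a$, the matrix $e_{ba}z^{-n}$ sends $v_p$ to $v_k$ with $k-p=b-a+nm$. Finally, $dv_p=\alpha v_p$ and $\rho v_p=(\frac{m+1}2-p)v_p$. This gives (4).

For (5), put $\xi=z_2/z_1$ and $\nu=\beta-\alpha$. On $v_p\otimes v_q$ we have $P_{12}=\xi^\nu s_{12}$, so on this vector
$$R_{12}=\Bigl(h(a-b)\xi^\nu+\frac{\xi^\nu-1}{\xi-1}\Bigr)s_{12}.$$
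The coefficient of $\xi^n$ is $h(a-b)\mathbf 1_{n=\nu}+\mathbf 1_{n<\nu}-\mathbf 1_{n<0}$. This is the coefficient in (5), because $p-q=a-b+m\nu$ and $|a-b|<m$. ∎

We write $\sigma_n=(z_2/z_1)^ns_{12}\in W$ for the map $v_p\otimes v_q\mapsto v_{q+nm}\otimes v_{p-nm}$ appearing in (5).

## 3. Proof of part 1

Steps 1–3 take place on $M$.

**Step 1: relations (H1) and (H2).** Write $R_{12}=T-g_{12}s_{12}$, where $T=Q_{12}+g_{12}P_{12}$ commutes with the $z_i$. We have $Q_{12}+Q_{21}=P_{12}$ and $g_{12}+g_{21}=-1$, so $R_{21}=-T-g_{21}s_{12}$. Since also $(z_1/z_2)g_{21}=-g_{12}$, we get
$$R_{12}+R_{21}=s_{12},\qquad z_1R_{21}z_1^{-1}=-R_{12}.$$
The first identity gives (H1) for the $J_i$. The second gives $\pi R_{iN}\pi^{-1}=-R_{1,i+1}$, while $\pi R_{ij}\pi^{-1}=R_{i+1,j+1}$ for $i<j<N$. Hence conjugation by $\pi$ permutes $J_1,\dots,J_N$ cyclically.

The group $S_N$ permutes the $\Lambda_i$, and $\Lambda_i$ commutes with $z_j$ for $j\ne i$. By (4),
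$$L_{p-m,k-m}=L_{pk}+\bigl(\tfrac\ell2+\tfrac\ell2+m\bigr)\delta_{pk},\qquad\text{so}\qquad z_i\Lambda_iz_i^{-1}=\Lambda_i-\kappa.\tag{6}$$
Therefore the $D_i$ satisfy (H1) and (H2) with $c=\kappa$.

**Step 2: the $J_i$ commute.** Conjugation by $s_i$ sends $J_i$ to $J_{i+1}-s_i$ and $J_{i+1}$ to $J_i+s_i$. Now $s_i$ commutes with $J_i+J_{i+1}$ and with every other $J_j$, so the extra terms $\pm s_i$ drop out of all commutators. Thus $s_i$, like $\pi$, permutes the operators $[J_j,J_k]$. Their common kernel in $V^{\otimes N}$ is therefore $W$-stable.

On a sorted tensor $u_{a_1}\otimes\dots\otimes u_{a_N}$, with $a_1\le\dots\le a_N$, each $R_{ij}$ with $i<j$ acts by the scalar $\frac12\delta_{a_i,a_j}$, by (2). So the common kernel contains the sorted tensors. Their $W$-translates span $V^{\otimes N}$, and the $J_i$ commute.

**Step 3: relation (H3).** By Step 2, for $i<j$,
$$[D_i,D_j]=[\Lambda_i,\Lambda_j]+[\Lambda_i+\Lambda_j,R_{ij}].$$
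We may therefore take $N=2$. We compute the matrix entry from $v_p\otimes v_q$ to $v_k\otimes v_l$, which is an operator on $A\otimes B$. The entry of $[\Lambda_1,\Lambda_2]$ is $[L_{pk},L_{ql}]$.

By (6), $\Lambda_1+\Lambda_2$ commutes with every $\sigma_n$. Its commutator with $R_{12}$ thus only records the change in the coefficient of $\sigma_n$ in (5):
$$\begin{aligned}[\Lambda_1+\Lambda_2,R_{12}](v_p\otimes v_q)
={}&\sum_{n,p'}\bigl(h(p-q-nm)-h(p'-q-nm)\bigr)L_{pp'}\;v_{q+nm}\otimes v_{p'-nm}\\
&+\sum_{n,q'}\bigl(h(p-q-nm)-h(p-q'-nm)\bigr)L_{qq'}\;v_{q'+nm}\otimes v_{p-nm}.\end{aligned}$$
Each sum contains $v_k\otimes v_l$ at most once. Reading off these terms, we must show that
$$[L_{pk},L_{ql}]=\eta\,\bigl(\mathbf 1_{k\equiv q}L_{p,\,k+l-q}-\mathbf 1_{l\equiv p}L_{q,\,k+l-p}\bigr),\qquad \eta=h(l-q)-h(p-k).\tag{7}$$
Note that $E_{p,k+l-q}=E_{p+q-k,l}$ when $k\equiv q$ and $p+q\ne k+l$. There are three cases for the pair $k-p,\ l-q$.

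- *They have opposite signs, or both vanish.* Then $\eta=0$. The two operators commute, since they act on different modules or involve only Cartan elements.
- *Both are $\ge0$, and not both vanish.* Then $\eta=h(k-p)h(l-q)$, and (7) is $\eta$ times (3), acting on $A$.
- *Both are $\le0$, and not both vanish.* Then $-\eta=h(p-k)h(q-l)$, and (7) is $-\eta$ times (3), acting on $B$.

This proves (H3) on $M$.

**Step 4: holomorphic coefficients.** An element $f\in M^{\rm hol}$ is a holomorphic function with values in a finite-dimensional subspace of $A\otimes(\mathbb C^m)^{\otimes N}\otimes B$. Let $F$ be the difference of the two sides of a defining relation. By (1), $(Ff)(z)$ depends only on the derivatives of $f$ of order at most two on the finite set $S_Nz$. By interpolation, some polynomial $f_0\in M$ has the same derivatives there. Hence $(Ff)(z)=(Ff_0)(z)=0$. This proves part 1. ∎

The statement in [AST] also lists multiplication by an arbitrary scalar holomorphic function $\varphi$. Its commutation rule is read off from (1), and is the same as for a Laurent polynomial:
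$$[D_i,\varphi]=\kappa z_i\frac{\partial\varphi}{\partial z_i}+\sum_{j<i}g_{ji}\bigl(\varphi-s_{ij}(\varphi)\bigr)s_{ij}-\sum_{j>i}g_{ij}\bigl(\varphi-s_{ij}(\varphi)\bigr)s_{ij}.$$

## 4. Proof of part 2: rounding

The Lemma shows that $M$ is preserved, and $W$ commutes with $\theta(\mathfrak g)$. It remains to prove $D_i(\mathfrak gM)\subset\mathfrak gM$.

Choose a set $I$ of $m$ consecutive integers. Its translates by $m\mathbb Z$ partition $\mathbb Z$ into *blocks*. Let $p^*$ be the midpoint of the block containing $p$. Define $\Lambda^*$ and $R^*$, and hence $D_i^*$, by rounding the numerical coefficients in (4) and (5):
$$L^*_{pk}=h(k^*-p^*)E^A_{pk}-h(p^*-k^*)E^B_{pk}+\delta_{pk}\bigl(\tfrac{m+1}2-p^*\bigr),$$
$$R^*_{12}(v_p\otimes v_q)=\sum_n\bigl(h(p^*-q^*-nm)-\mathbf 1_{n<0}\bigr)\,\sigma_n(v_p\otimes v_q).$$

**Claim A.** *For distinct $p,k\in I$, the operator $D_i^*$ commutes with $\theta(E_{pk})$.*

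On $V$, the element $E_{pk}$ preserves the span of each block. The coefficients of $R^*$ depend only on blocks, and $\sigma_n$ commutes with $\theta(\mathfrak g)$. So $R^*$ commutes with $\theta(E_{pk})$.

Apart from a term that is scalar on each block, $\Lambda^*$ is a locally finite linear combination of the Casimir tensors
$$\Omega_{CC'}(x\otimes v_q)=\mathbf 1_{q\in C}\sum_{l\in C'}E_{ql}x\otimes v_l.$$
Here $C,C'$ are blocks, and $x$ lies in $A$ or in $B$. These tensors are invariant. Indeed, the commutator $[\theta(E_{pk}),\Omega_{CC'}]$ can have an entry from $v_q$ to $v_l$ only for $q\in C$ and $l\in C'$, and that entry is
$$[E_{pk},E_{ql}]+\mathbf 1_{l\equiv p}E_{q,\,k+l-p}-\mathbf 1_{k\equiv q}E_{p+q-k,\,l}=0$$
by (3). This proves Claim A.

**Claim B.** *With a superscript denoting the tensor factor,*
$$D_i-D_i^*=\frac12\sum_{\substack{p,k\in I\\ p\ne k}}\operatorname{sgn}(k-p)\;\theta(E_{pk})\,E^{(i)}_{kp}.\tag{8}$$
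*In particular, $(D_i-D_i^*)M\subset\mathfrak gM$.*

Write the right side as $\sum_{j=0}^{N+1}\omega_{ji}$, where $\omega_{ji}$ has $E^{(j)}_{pk}$ in place of $\theta(E_{pk})$. For any integers $p,k$,
$$h(k-p)-h(k^*-p^*)=\tfrac12\operatorname{sgn}(k-p)\,\mathbf 1_{k^*=p^*}.$$
We compare the three kinds of terms.

- By this formula, the terms of $\Lambda_i-\Lambda_i^*$ acting on $A$ and on $B$ are $\omega_{0i}$ and $\omega_{N+1,i}$.
- The remaining term of $\Lambda_i-\Lambda_i^*$ multiplies $v_p$ by $p^*-p=\frac12\sum_{k:\,k^*=p^*}\operatorname{sgn}(k-p)$. This is $\omega_{ii}$.
- In $(R_{12}-R_{12}^*)(v_p\otimes v_q)$, only the term with $q+nm$ in the block of $p$ survives. It exchanges the positions of $p$ and $q$ within their blocks, with coefficient $\frac12\operatorname{sgn}(p-q-nm)$. Hence $R_{12}-R_{12}^*=\omega_{12}=-\omega_{21}$. So each $j\ne i$ in $\{1,\dots,N\}$ contributes $\omega_{ji}$.

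Adding these terms proves Claim B.

Now let $X=E_{p,p\pm1}$ be a Chevalley generator. Since $m\ge2$, we can choose $I$ to contain both of its indices. For $f\in M$, the two claims give
$$D_i\,\theta(X)f=\theta(X)D_i^*f+(D_i-D_i^*)\,\theta(X)f\in\mathfrak gM.$$
The subspaces $\theta(X)M$ span $\mathfrak gM$, because these $X$ generate $\mathfrak g$ and $\theta([X,Y])M\subset\theta(X)M+\theta(Y)M$. This completes the proof of the Theorem. ∎

## 5. Verma modules

The same basis recovers the identification with induced modules in [AST, Proposition 5.2.3]. This section is not needed for the Theorem.

Let $\lambda,\mu$ be weights of level $\ell$. Let $A$ be the Verma module of highest weight $\mu$, and $B$ the Verma module of lowest weight $-\lambda$. Put $\mu_a=\mu(\bar e_{aa})$, $\lambda_a=\lambda(\bar e_{aa})$ and $\beta_a=\lambda_a-\mu_a+N/m$.

**Corollary.** *The module $\mathcal F(A,B)$ is zero unless all $\beta_a$ are nonnegative integers. In that case it is induced from the character of $\langle S_{\beta_1}\times\dots\times S_{\beta_m},\,y_1,\dots,y_N,\,c\rangle$ that is trivial on the group, sends $c$ to $\kappa$, and sends*
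$$y_{\beta_1+\dots+\beta_{a-1}+k}\longmapsto\mu_a+k-a+\frac{m^2-N}{2m}\qquad(1\le k\le\beta_a).$$

*Proof.* Let $x\in A\otimes B$ be the tensor product of the generating vectors. By the Poincaré–Birkhoff–Witt theorem and the tensor identity, $A\otimes B$ is induced from the line $\mathbb Cx$ over the Cartan subalgebra. Hence the weight-zero part $U$ of $x\otimes V^{\otimes N}$ maps isomorphically onto $M/\mathfrak gM$.

A basis of $U$ consists of the vectors $x\otimes v_{p_1}\otimes\dots\otimes v_{p_N}$ with exactly $\beta_a$ indices congruent to $a$, for each $a$. If it is nonempty, this basis is the $W$-orbit of one sorted tensor, whose stabilizer is $S_{\beta_1}\times\dots\times S_{\beta_m}$.

Let $i=\beta_1+\dots+\beta_{a-1}+k$. On the sorted tensor, $\Lambda_i$ acts by $\frac12(\mu_a+\lambda_a)+\frac{m+1}2-a$, by (4). The operator $J_i$ acts by $k-\frac12(\beta_a+1)$, by Step 2. The sum is the stated eigenvalue. So the induced module maps to $U$, taking its spanning set of cosets bijectively to a basis. ∎
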